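\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{A local criterion for the conjugacy of integral functionals on continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize Rockafellar's dual representation of convex integral functionals on continuous functions by a local integrability condition on the infima of the integrand over balls. With the conjugate integrand read as an essential supremum, the criterion holds on every paracompact space and for values in every Banach space. The classical pointwise reading is valid for all Banach spaces exactly when the Radon measures on the underlying space have almost strong liftings.
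\end{abstract}

\section{Introduction}

Let $T$ be a nonempty paracompact Hausdorff space, $\mu$ a Radon measure on $T$ and $E$ a real Banach space. Let $C$ be the space of bounded continuous functions from $T$ to $E$, and $M$ the space of $E^*$-valued Borel measures $\theta$ whose variation $|\theta|$ is a finite Radon measure. The two are paired by
\[
\langle y,\theta\rangle:=\int y\,d\theta .
\]
For compact $T$, Singer's theorem says that $M$ is the Banach dual of $C$; see \cite{hen96}.

Given a convex integrand $h$ on $T\times E$, let $D_t:=\cl\dom h_t$, and let $C(D)$ consist of those $y\in C$ with $y_t\in D_t$ for all $t$. Our subject is the duality between
\[
F:=I_h+\delta_{C(D)},\qquad\text{where}\quad I_h(y):=\int h_t(y_t)\,d\mu_t,
\]
and
\begin{equation}\label{eq:classical}
J_{h^*}(\theta)=\int h^*(d\theta^a/d\mu)\,d\mu+\int (h^*)^\infty(d\theta^s/d|\theta^s|)\,d|\theta^s|.
\end{equation}
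Here $\delta$ denotes the indicator function of convex analysis, $\theta=\theta^a+\theta^s$ is the Lebesgue decomposition with respect to $\mu$, and the recession function $(h_t^*)^\infty$ of the conjugate of $h_t$ equals the support function $\sigma_{D_t}$ of $D_t$.

Sufficient conditions for the duality go back to Rockafellar \cite{roc71}; see also \cite{per14} and the relaxation results in \cite{ab88,bv88}. The sharpest statement we know is Perkki\"o's \cite[Theorem~5]{per17}. It concerns $\reals^d$-valued functions vanishing at infinity on a $\sigma$-compact locally compact space with a strictly positive measure. If $F$ and $J_{h^*}$ are both proper, it says that they are conjugate exactly when $D$ is inner semicontinuous and $\dom F$ is dense in $C(D)$. The density condition, like its local versions in \cite[Theorem~7]{per17} and \cite[Proposition~6]{bv88}, asks for a supply of continuous selections along which $h$ is integrable. It leaves open which integrands have such selections.

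Our main result, Theorem~\ref{thm:main}, answers this question in terms of the scalar functions
\begin{equation}\label{eq:hr}
h^r_s(v):=\inf\{h_s(v')\mid \|v'-v\|<r\}.
\end{equation}
For compact $T$ and proper $J_{h^*}$, the duality holds if and only if, for all $t\in T$, $v\in D_t$ and $r>0$, the function $s\mapsto h^r_s(v)$ has a real-valued integrable majorant near $t$. For noncompact $T$, one adds a single global bound of the same kind. Only constant vectors are tested, and the properness of $F$ is part of the conclusion. The same condition characterizes the weak$^*$ lower semicontinuity of $J_{h^*}$. As far as we know, the criterion is new already for $T=[0,1]$ and $E=\reals^d$. It requires no assumption on $E$ or on the support of $\mu$, and $T$ need not be locally compact. When the criterion fails, Theorem~\ref{thm:formula} still computes $F^*$; this extends a formula of Bouchitt\'e and Valadier \cite{bv88}.

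For nonseparable $E$, the densities in \eqref{eq:classical} are not unique, and we read the two integrands as essential suprema. The pointwise reading, with suitably chosen densities, gives the same functional if $E$ is separable, if $E^*$ has the Radon--Nikodym property, or if $T$ is metrizable. In general it does not. Among all Hausdorff spaces, the pointwise version of the theorem holds for every $E$ precisely on the paracompact ones whose Radon measures have almost strong liftings.

We begin with a selection theorem that combines those of Michael and Lusin with a bound on $I_h$. Section~\ref{sec:main} derives the duality results from it, and Section~\ref{sec:lift} determines the range of validity of their pointwise form.

\section{Continuous selections with finite integrals}\label{sec:sel}

A {\em Radon measure} will be a finite nonnegative Borel measure that is inner regular with respect to compact sets, or the completion of such a measure. Remark~\ref{rem:sigma} deals with $\sigma$-finite $\mu$. For a Radon measure $\nu$, a {\em $\nu$-partition} is a countable family of disjoint compact sets whose union has full measure. A function is {\em $\nu$-measurable} if its restrictions to the members of some $\nu$-partition are continuous. By Lusin's theorem, this is Bochner measurability. Measurability and integrability refer to $\mu$ unless another measure is named. An integral is $+\infty$ unless the positive part of the integrand is integrable, and $\infty-\infty:=\infty$. Inequalities between functions are meant to hold everywhere unless we write a.e. The open neighborhoods of $t$ are denoted by $\cH_t$.

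A {\em selection} of a set-valued mapping $S$ is a function $u$ with $u_t\in S_t$ for every $t$, and $C(S)$ is the set of selections that belong to $C$. The mapping is {\em inner semicontinuous (isc)} if $\{t\mid S_t\cap V\neq\emptyset\}$ is open for every open $V$. It is isc {\em on} $K$ if its restriction to $K$ is isc. We use Michael's theorem \cite[Theorem~3.2$''$]{mic56} in the following form: if an isc mapping on a paracompact Hausdorff space has nonempty closed convex values in a Banach space, then a continuous selection passes through each point of its graph.

Throughout, $h$ is a {\em convex Lusin integrand}. This means that each $h_t$ is a proper lower semicontinuous (lsc) convex function on $E$ and that, for every Radon measure $\nu$, the mapping $t\mapsto\epi h_t$ is isc on the members of some $\nu$-partition. For a fixed measure, the notion is due to Garrido, P\'erez-Aros and Vilches \cite{gpv22}, who also prove an interchange rule over continuous functions when $\epi h$ is isc on the whole of a metric space. For separable $E$, every proper convex normal Borel integrand is a Lusin integrand: apply Lusin's theorem to the distances from $\epi h_t$ to the points of a countable dense subset of $E\times\reals$.

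If $\epi h$ is isc on $K$, then so is $D$, and hence $\delta_D$ is a convex Lusin integrand as well. If moreover $u$ is continuous on $K$, then $t\mapsto h^r_t(u_t)$ is upper semicontinuous on $K$. Since $h^r(u)\nearrow h(u)$ as $r\searrow0$, the functions $h^r(u)$ and $h(u)$ are measurable whenever $u$ is. We write $h^+:=\max\{h,0\}$.

\begin{definition}\label{def:hisc}
A mapping $S$ from $T$ to $E$ is {\em $h$-isc} if, for all $t\in T$, $v\in S_t$ and $\epsilon>0$, there are $O\in\cH_t$ and a measurable selection $q$ of $S$ on $O$ such that
\[
\|q-v\|<\epsilon\ \text{ on }O\qquad\text{and}\qquad\int_Oh^+(q)\,d\mu<\infty .
\]
\end{definition}

We show that such a mapping has many continuous selections in $\dom I_h$. The proof runs Michael's successive approximations. On its own, that scheme loses all control of $I_h$ in the limit. We therefore carry a measurable selection along with the approximations and alter it, at each step, only on a set that contributes little to the integral. The idea of combining the theorems of Lusin and Michael appears in \cite[Theorem~6]{roc71} and \cite[Theorem~1]{per17}.

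\begin{lemma}\label{lem:reg}
Let $f:T\to[0,\infty]$ be measurable and locally integrable, and let $\eta>0$.
\begin{enumerate}
\item For every measurable Banach space valued function $u$, there is a closed set $A$ such that $u|_A$ is continuous and $\int_{T\setminus A}f\,d\mu<\eta$.
\item Every closed set $A$ lies in an open set $G$ with $\int_{G\setminus A}f\,d\mu<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a locally finite cover of $T$ by open sets on which $f$ is integrable. A compact set meets only finitely many of them, so countably many, say $O_1,O_2,\dots$, cover almost all of $T$. Choose compact sets $A_j\subseteq O_j$ such that $u|_{A_j}$ is continuous and $\int_{O_j\setminus A_j}f\,d\mu<2^{-j}\eta$. The family $(A_j)$ is locally finite, so its union $A$ is closed and $u|_A$ is continuous. This gives 1.

For 2, let $A'$ be the set that 1 provides for the function $1_A$. Then $A'\setminus A$ is closed, and its complement $G$ satisfies $A\subseteq G$ and $G\setminus A\subseteq T\setminus A'$.
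\end{proof}

\begin{lemma}\label{lem:step}
Let $S$ be convex-valued and $h$-isc. Let $u$ be a measurable selection of $S$ whose restriction to a closed set $K$ is continuous, and let $y\in C$ satisfy $\|u-y\|<r$. For all $\epsilon,\eta>0$, there are $y'\in C$, a measurable selection $u'$ of $S$ and a closed set $A\supseteq K$ such that $u'=u$ on $A$ and
\[
\|y'-y\|<r,\qquad\|u'-y'\|<\epsilon,\qquad\int_{T\setminus A}(1+h^+(u'))\,d\mu<\eta .
\]
\end{lemma}

\begin{proof}
Let first $A$ be any closed set such that $u|_A$ is continuous. We claim that there are $z\in C$ and a measurable selection $q$ of $S$ such that $h^+(q)$ is locally integrable and
\begin{equation}\label{eq:claim}
\|z-y\|<r\ \text{ on }T,\qquad\|q-z\|<\epsilon\ \text{ on }T,\qquad\|u-z\|<\epsilon\ \text{ on }A.
\end{equation}
For each $t$, Definition~\ref{def:hisc} with $v=u_t$ gives $O_t\in\cH_t$ and a selection $q^t$ on $O_t$. Shrink $O_t$ so that $\|u_t-y_s\|<r$ for $s\in O_t$ and $\|u_t-u_s\|<\epsilon$ for $s\in O_t\cap A$. When $t\notin A$, the latter is achieved by making $O_t$ disjoint from $A$. Let $(\alpha^t)_{t\in T}$ be a locally finite continuous partition of unity with $\supp\alpha^t\subseteq O_t$, and set
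\[
z_s:=\sum_t\alpha^t_su_t,\qquad q_s:=\sum_t\alpha^t_sq^t_s .
\]
The sums are finite locally, and thus also on compact sets, so $z$ is continuous and $q$ is measurable. By convexity, $q$ is a selection of $S$, \eqref{eq:claim} holds and $h^+(q)\le\sum_t\alpha^th^+(q^t)$. The claim follows.

Let $(\bar z,\bar q)$ be given by the claim for the empty set. By Lemma~\ref{lem:reg}, there is a closed set $A$ such that $u|_A$ is continuous and
\[
\int_{T\setminus A}(1+h^+(\bar q))\,d\mu<\eta/2 .
\]
Replacing $A$ by $A\cup K$, we may assume that $A\supseteq K$. Let $(z,q)$ be given by the claim for this $A$, and choose an open set $G\supseteq A$ with $\int_{G\setminus A}h^+(q)\,d\mu<\eta/2$. As $T$ is normal, there is a continuous $\alpha:T\to[0,1]$ that equals $1$ on $A$ and $0$ outside $G$. Define
\[
y':=\alpha z+(1-\alpha)\bar z,\qquad
u':=\begin{cases}u&\text{on }A,\\ \alpha q+(1-\alpha)\bar q&\text{on }T\setminus A.\end{cases}
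\]
The two norm estimates follow from \eqref{eq:claim}. Outside $A$ we have $h^+(u')\le 1_Gh^+(q)+h^+(\bar q)$, which gives the integral estimate.
\end{proof}

\begin{theorem}\label{thm:sel}
Let $S$ be closed convex-valued and $h$-isc. Let $u$ be a measurable selection of $S$ whose restriction to a closed set $K$ is continuous, and let $y^0\in C$ satisfy $\|u-y^0\|<r$. For every $\eta>0$, there are $y\in C(S)$ and a closed set $A\supseteq K$ such that
\[
y=u\ \text{ on }A,\qquad\|y-y^0\|\le r+\eta,\qquad\int_{T\setminus A}(1+h^+(y))\,d\mu\le\eta .
\]
In particular, $I_h(y)<\infty$ if $I_h(u)<\infty$.
\end{theorem}

\begin{proof}
Put $u^0:=u$, $r_0:=r$ and $r_n:=2^{-n}\eta$ for $n\ge1$. Repeated use of Lemma~\ref{lem:step} gives $y^n\in C$, measurable selections $u^n$ of $S$ and closed sets $A_n\supseteq K$ such that, for $n\ge0$, we have $u^{n+1}=u^n$ on $A_n$ and
\[
\|y^{n+1}-y^n\|<r_n,\qquad\|u^n-y^n\|<r_n,\qquad\int_{T\setminus A_n}(1+h^+(u^{n+1}))\,d\mu<r_{n+1}.
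\]
Both $(y^n)$ and $(u^n)$ converge uniformly to some $y\in C$ with $\|y-y^0\|\le r+\eta$. Since $S$ is closed-valued, $y\in C(S)$. On $A:=\bigcap_nA_n$ we have $y=u$.

By the Borel--Cantelli lemma, for almost every $t\notin A$ there is a last $n$ with $t\notin A_n$, and then $y_t=u^{n+1}_t$. Consequently,
\[
\int_{T\setminus A}(1+h^+(y))\,d\mu\le\sum_{n\ge0}\int_{T\setminus A_n}(1+h^+(u^{n+1}))\,d\mu\le\eta .\qedhere
\]
\end{proof}

\section{Conjugates of integral functionals}\label{sec:main}

We first give \eqref{eq:classical} a meaning for an arbitrary $E$. Let $\theta\in M$ be absolutely continuous with respect to a Radon measure $\nu$. A {\em density} of $\theta$ is a function $w:T\to E^*$ such that, for each $v\in E$, $\langle v,w\rangle$ is a $\nu$-density of the scalar measure $\langle v,\theta(\cdot)\rangle$. Densities always exist, by the lifting theorem; see \cite[Chapter~VII]{it69}. Let $u:T\to E$ be $\nu$-measurable. Approximation by simple functions shows that $\langle u,w\rangle$ is $\nu$-measurable, that up to a null set it does not depend on the choice of $w$, and that
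\[
|\langle u,w\rangle|\le\|u\|\,d|\theta|/d\nu\quad\nu\text{-a.e.}
\]
For bounded $u$, its integral is $\int u\,d\theta$.

Given $k:T\times E\to\reals\cup\{+\infty\}$, a {\em test pair} for $k$ is a continuous selection $(u,a)$ of $\epi k$ on a compact set. Its {\em test function} equals $\langle u,w\rangle-a$ on that set and $-\infty$ elsewhere. We define $k^*[w]$ as the $\nu$-essential supremum of all test functions. It is independent of the choice of $w$ and convex as a function of $\theta$. By inner regularity, its restriction to a Borel set depends only on the restrictions of $k$, $\nu$ and $\theta$ to that set. An essential supremum is attained along a sequence, so
\begin{equation}\label{eq:compare}
k^*[w]_t\le k_t^*(w_t)\quad\text{for $\nu$-a.e. }t.
\end{equation}

For $\theta\in M$, let $w^a$ and $w^s$ be densities of $\theta^a$ and $\theta^s$ with respect to $\mu$ and $|\theta^s|$. For a mapping $S$, we set
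\[
J_{h,S}(\theta):=\int(h+\delta_S)^*[w^a]\,d\mu+\int\delta_S^*[w^s]\,d|\theta^s|,
\qquad J_{h^*}:=J_{h,D}.
\]
When $E$ is separable, densities are unique up to null sets, and Theorems~\ref{thm:pointwise} and~\ref{thm:loc} below show that $J_{h^*}$ is exactly the classical functional \eqref{eq:classical}.

Since $D$ has continuous selections on the members of a partition for any Radon measure, positive homogeneity allows us to replace $|\theta^s|$ in $J_{h^*}$ by any Radon measure that dominates it. It follows that $J_{h^*}$ is convex. Lusin's theorem, applied to $u$ and $h(u)$, gives $\langle u,w^a\rangle-h(u)\le(h+\delta_S)^*[w^a]$ a.e.\ for every measurable selection $u$ of $S$, and likewise for the singular part. We thus have the Fenchel inequality
\begin{equation}\label{eq:fenchel}
\int u\,d\theta-I_h(u)\le J_{h,S}(\theta)
\end{equation}
for every bounded $(\mu+|\theta|)$-measurable selection $u$ of $S$.

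The first result computes the conjugate with no regularity assumption. The choice $S\equiv E$ gives the conjugate of $I_h$, and $S=D$ that of $F$. In the finite-dimensional case on a metrizable $\sigma$-compact locally compact space, the formula goes back to \cite{bv88}.

\begin{theorem}\label{thm:formula}
Let $S$ be closed convex-valued, assume that $Y:=\dom I_h\cap C(S)$ is nonempty, and let $\Gamma_t:=\cl\{y_t\mid y\in Y\}$. Then $\Gamma$ is the largest $h$-isc mapping contained in $S$, and
\[
(I_h+\delta_{C(S)})^*=J_{h,\Gamma}.
\]
\end{theorem}

\begin{proof}
Fix $\bar y\in Y$. The set $Y$ is convex, so $\Gamma$ is closed convex-valued. It is contained in $S$, and the elements of $Y$ serve as the local selections in Definition~\ref{def:hisc}, so it is $h$-isc.

Let $S'\subseteq S$ be $h$-isc. Taking convex combinations of local selections, we see that $S'':=\cl\co(S'\cup\Gamma)\subseteq S$ is $h$-isc. Given $v\in S'_t$ and $\epsilon>0$, take $O$ and $q$ from Definition~\ref{def:hisc} for $S'$, and let $u$ equal $q$ on $O$ and $\bar y$ elsewhere. Theorem~\ref{thm:sel}, applied to $S''$ with $K=\{t\}$ and $y^0=0$, gives $y\in Y$ with $y_t=q_t$. Thus $v$ is within $\epsilon$ of $\Gamma_t$, and so $S'\subseteq\Gamma$.

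Let $\theta\in M$. Since $Y\subseteq C(\Gamma)$, the inequality $(I_h+\delta_{C(S)})^*(\theta)\le J_{h,\Gamma}(\theta)$ follows from \eqref{eq:fenchel}. For the converse, let $(f^a_i)_{i\ge1}$ and $(f^s_i)_{i\ge1}$ be sequences of test functions along which the two essential suprema in $J_{h,\Gamma}(\theta)$ are attained. Add to them the integrable minorants $f_0^a:=\langle\bar y,w^a\rangle-h^+(\bar y)$ and $f^s_0:=\langle\bar y,w^s\rangle$ of these suprema. By monotone convergence,
\[
\beta_n:=\int\max_{0\le i\le n}f^a_i\,d\mu+\int\max_{0\le i\le n}f^s_i\,d|\theta^s|\ \nearrow\ J_{h,\Gamma}(\theta).
\]
Fix $n$ and a Borel $\mu$-null set $N$ that carries $\theta^s$. At each point, select the first pair that attains the maximum, using the first family outside $N$ and the second on $N$. This yields a bounded $(\mu+|\theta|)$-measurable selection $u$ of $\Gamma$ and a function $a\in L^1(\mu)$ such that
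\[
h(u)\le a\quad\mu\text{-a.e.}\qquad\text{and}\qquad\beta_n=\int u\,d\theta-\int a\,d\mu .
\]
Let $r>\sup\|u\|$ and $\eta>0$. Choose a compact set $K$ such that $u|_K$ is continuous and $|\theta^s|(T\setminus K)<\eta$. Theorem~\ref{thm:sel}, applied to $\Gamma$ with $y^0=0$, gives $y\in Y$ and a set $A\supseteq K$. With $B:=T\setminus A$, we have $\mu(B)\le\eta$, $I_h(y)\le\int_Aa\,d\mu+\eta$ and hence
\[
\langle y,\theta\rangle-I_h(y)\ge\beta_n-(2r+\eta)\big(|\theta^a|(B)+\eta\big)-\int_B|a|\,d\mu-\eta .
\]
By absolute continuity, the right side tends to $\beta_n$ as $\eta\searrow0$. Therefore $(I_h+\delta_{C(S)})^*(\theta)\ge\beta_n$ for all $n$.
\end{proof}

The next lemma extends \cite[Lemma~3]{per17}. Recall that $F=I_h+\delta_{C(D)}$.

\begin{lemma}\label{lem:J}
If $J_{h^*}$ is proper, then $J_{h^*}^*=F$.
\end{lemma}

\begin{proof}
By \eqref{eq:fenchel}, $J_{h^*}^*\le F$. Let $J_{h^*}(\theta_0)$ be finite. Dropping the singular part, we may assume that $\theta_0\ll\mu$. If $w^0$ is a density of $\theta_0$, then $g:=h^*[w^0]$ is integrable, and
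\begin{equation}\label{eq:minorant}
h(u)\ge\langle u,w^0\rangle-g\quad\mu\text{-a.e.}
\end{equation}
for every measurable $u$.

Let $K$ be a compact set on which $\epi h$ is isc, and let $F_K$ and $J_K$ be the functionals $F$ and $J_{h^*}$ formed on $K$ with the measure $\mu|_K$. By Michael's theorem for $\epi h$, every $v\in\dom h_t$ with $t\in K$ is the value at $t$ of an element of $\dom F_K$. Theorem~\ref{thm:formula} thus gives $F_K^*=J_K$. By \eqref{eq:minorant} and Fatou's lemma, $F_K$ is proper and lsc in the supremum norm. Hence $F_K=J_K^*$, by Singer's theorem and the biconjugate theorem. For $\theta$ carried by $K$, we have
\[
J_{h^*}(\theta+\theta_0|_{T\setminus K})=J_K(\theta)+\int_{T\setminus K}g\,d\mu .
\]
Taking the supremum over these measures, we get, for every $y\in C$,
\[
J_{h^*}^*(y)\ge F_K(y|_K)+\int_{T\setminus K}(\langle y,w^0\rangle-g)\,d\mu .
\]
The choice $K=\{t\}$ shows that $J^*_{h^*}(y)=+\infty$ if $y_t\notin D_t$. Letting $K$ increase through finite unions of members of a suitable $\mu$-partition gives $J_{h^*}^*(y)\ge I_h(y)$, by \eqref{eq:minorant} and monotone convergence.
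\end{proof}

The following lemma connects Definition~\ref{def:hisc} with the functions \eqref{eq:hr}.

\begin{lemma}\label{lem:ms}
Let $v\in E$ and $r>0$. On the set $B:=\{h^r(v)<\infty\}$, there is a measurable function $q$ with $\|q-v\|<r$ and $h(q)\le h^r(v)+1$.
\end{lemma}

\begin{proof}
Each $h_t$ has a continuous affine minorant, so $h^r(v)>-\infty$. Up to a null set, $B$ is a countable disjoint union of compact sets $K$ on which $\epi h$ is isc and $h^r(v)$ is continuous. For $t\in K$, Michael's theorem gives a continuous selection $(u,a)$ of $\epi h$ on $K$ with $\|u_t-v\|<r$ and $a_t<h^r_t(v)+1$. These inequalities persist near $t$ in $K$. By compactness, finitely many such functions $u$ can be patched together along Borel sets to define $q$ on $K$. On the remaining null set, choose the values of $q$ point by point.
\end{proof}

We call a function {\em dominated} on a set $O$ if it is bounded above, at every point of $O$, by a real-valued function that is integrable over $O$. The main theorem involves a local and a global condition.
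\begin{itemize}
\item[(L)] For all $t\in T$, $v\in D_t$ and $r>0$, the function $h^r(v)$ is dominated on some $O\in\cH_t$.
\item[(G)] For some $r>0$, the function $h^r(0)$ is dominated on $T$.
\end{itemize}
When $T$ is compact, (L) implies (G). Indeed, $T$ is then covered by finitely many sets $O_i$ on which some $h^1(v_i)$ is dominated, and we may take $r=1+\max_i\|v_i\|$.

\begin{theorem}\label{thm:main}
If $J_{h^*}$ is proper, the following are equivalent:
\begin{enumerate}
\item[(a)] $F$ and $J_{h^*}$ are conjugates of each other,
\item[(b)] $J_{h^*}$ is $\sigma(M,C)$-lsc,
\item[(c)] $h$ satisfies {\rm(L)} and {\rm(G)},
\item[(d)] $D_t=\cl\{y_t\mid y\in\dom F\}$ for every $t\in T$.
\end{enumerate}
Even if $J_{h^*}$ is not proper, (c) and (d) are equivalent and imply $F^*=J_{h^*}$.
\end{theorem}

\begin{proof}
Assume (c). By Lemma~\ref{lem:ms}, (L) implies that $D$ is $h$-isc, and (G) gives a bounded measurable selection $u$ of $D$ with $I_h(u)<\infty$. Given $t\in T$ and $v\in\dom h_t$, these properties of $u$ survive when its value at $t$ is changed to $v$. Theorem~\ref{thm:sel} with $K=\{t\}$ then gives $y\in\dom F$ with $y_t=v$. Thus (d) holds.

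Assume (d). Given $v\in D_t$ and $r>0$, choose $y\in\dom F$ with $\|y_t-v\|<r$, and let $O:=\{\|y-v\|<r\}$. For $s\in O$, the open ball of radius $r$ around $v$ meets $D_s$, and hence it meets $\dom h_s$. On $O$, we therefore have $h^r(v)<\infty$ as well as $h^r(v)\le h(y)$. The positive part of $h^r(v)$ is the majorant required in (L). The same argument with $v=0$ and $r>\sup\|y\|$ gives (G). Moreover, (d) implies $F^*=J_{h^*}$ by Theorem~\ref{thm:formula}.

Now let $J_{h^*}$ be proper. By Lemma~\ref{lem:J}, (d) implies (a). By the same lemma and the biconjugate theorem, (a) and (b) are equivalent.

It remains to derive (d) from (a). Let $J_{h^*}(\theta_0)$ be finite. As $F^*(\theta_0)>-\infty$, there is $\bar y\in\dom F$. Fix $t\in T$, $v\in\dom h_t$ and $x\in E^*$, and put $\gamma:=\sup\{\langle y_t,x\rangle\mid y\in\dom F\}$. Let $u$ equal $v$ at $t$ and $\bar y$ elsewhere, so that $I_h(u)<\infty$. For $\lambda>0$, let $\theta_\lambda$ be the sum of $\theta_0$ and the point mass $\lambda x$ at $t$. By \eqref{eq:fenchel} and (a),
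\[
\int u\,d\theta_0+\lambda\langle v,x\rangle-I_h(u)\le J_{h^*}(\theta_\lambda)=F^*(\theta_\lambda)\le F^*(\theta_0)+\lambda\gamma .
\]
Letting $\lambda\to\infty$ gives $\langle v,x\rangle\le\gamma$. Since $x$ was arbitrary, $v$ lies in the closure of the convex set $\{y_t\mid y\in\dom F\}$, which proves (d).
\end{proof}

\begin{corollary}
If $J_{h^*}$ is proper, then $I_h$ and $J_{h^*}$ are conjugates of each other if and only if {\rm(L)} and {\rm(G)} hold and $\dom I_h\subseteq C(D)$.
\end{corollary}

\begin{proof}
The inclusion means that $I_h=F$. It is necessary by Lemma~\ref{lem:J}, and when it holds, Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
In semicontinuity problems for functionals of measures, the given object is $h^*$. In its terms, (L) says that, whenever $\langle v,\cdot\rangle\le(h^*_t)^\infty$ and $r>0$, there are $O\in\cH_t$ and an integrable $a:O\to\reals$ with
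\[
h^*_s(x)\ge\langle v,x\rangle-r\|x\|-a_s\qquad\forall s\in O,\ x\in E^*.
\]
Indeed, the conjugate of the convex function $h^r_s$ is $h_s^*+r\|\cdot\|$. The inequality thus says that the lsc hull of $h^r_s$ is at most $a_s$ at $v$, and this hull lies between $h_s^{2r}$ and $h_s^r$.
\end{remark}

\begin{remark}\label{rem:sigma}
The results of this section extend to $\sigma$-finite measures $\mu=\phi\mu'$, where $\mu'$ is Radon and $\phi:T\to(0,\infty)$ is Borel. Passing from $(\mu,h)$ to $(\mu',\phi h)$ changes neither the functionals nor the conditions.
\end{remark}

The next corollary treats the space $C_0$ of continuous functions vanishing at infinity. Together with Remark~\ref{rem:sigma}, it contains the conjugacy criterion of \cite[Theorem~5]{per17}. Note that our definitions make sense on any Hausdorff space.

\begin{corollary}\label{cor:c0}
Let $T$ be any locally compact Hausdorff space, replace $C$ by $C_0$ in the definitions of $C(D)$ and $F$, and let $J_{h^*}$ be proper. The following are equivalent:
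\begin{enumerate}
\item[(a)] $F$ and $J_{h^*}$ are conjugates of each other,
\item[(b)] $J_{h^*}$ is $\sigma(M,C_0)$-lsc,
\item[(c)] {\rm(L)} holds and, for every $r>0$, $h^r(0)$ is dominated outside a compact set,
\item[(d)] $D$ is isc, and $\dom F$ is nonempty and norm dense in $C(D)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let first $T$ be compact. The equivalence of (a), (b) and (c) is then part of Theorem~\ref{thm:main}. By Michael's theorem, (d) implies condition (d) of that theorem. Conversely, assume (L). Then $D$ is $h$-isc, and in particular isc. Given $y^0\in C(D)$ and $r>0$, apply Definition~\ref{def:hisc} with $v=y^0_t$ and $\epsilon=r/2$ at every $t$, shrinking the neighborhood so that $\|y^0-y^0_t\|<r/2$ on it. Patching finitely many of the local selections gives a measurable selection $u$ of $D$ with $\|u-y^0\|<r$ and $I_h(u)<\infty$. By Theorem~\ref{thm:sel}, $\dom F$ has an element within $2r$ of $y^0$. As $C(D)\ne\emptyset$ by Michael's theorem, (d) follows.

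In general, add a point $\infty$ of $\mu$-measure zero to compactify $T$, and set $h_\infty:=\delta_{\{0\}}$. The continuous selections of the extended $D$ are the elements of $C(D)$, extended by zero. A point mass at $\infty$ affects neither the extended $F^*$ nor the extended $J_{h^*}$. Thus (a) holds if and only if it holds for the extended problem. Lemma~\ref{lem:J} for that problem gives $J_{h^*}^*=F$ on $C_0$, so (a) is equivalent to (b). Condition (c) is (L) for the extended integrand. Finally, the extended $D$ is isc at $\infty$ as soon as $C(D)\ne\emptyset$, so (d) is unchanged as well.
\end{proof}

\begin{example}
Let $T$ be compact, let $S$ be isc with nonempty closed convex values, let $b:T\to[0,\infty)$ be Borel, and set $h_t(v)=b_t\|v\|^2+\delta_{S_t}(v)$. Denote by $m_t$ the distance from the origin to $S_t$. Then $F$ and $J_{h^*}$ are proper and conjugate to each other if and only if $bm^2$ is integrable and $b$ is integrable near every $t$ with $S_t\neq\{0\}$.

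Necessity follows from $h^r(0)\ge bm^2$ and from $h^r(v)\ge br^2$ for $r=\|v\|/2>0$. For sufficiency, inner semicontinuity gives $h^r(v)\le b(\|v\|+r)^2$ near $t$ if $v\in S_t$, and $h^r(0)=bm^2$ near $t$ if $S_t=\{0\}$. Hence (L) holds, and $J_{h^*}=F^*$ is proper because $F$ is proper and nonnegative. No selection of $S$ has to be exhibited.
\end{example}

\section{The pointwise form of the main results}\label{sec:lift}

We now ask when the essential suprema in $J_{h^*}$ can be replaced by pointwise conjugates. For nonseparable $E$, an arbitrary density will not do. For instance, the unit vectors $w_t=e_t$ of $\ell^2([0,1])$ form a density of the zero measure with respect to Lebesgue measure. The most favorable pointwise reading of \eqref{eq:classical} is
\[
\tilde J_{h^*}(\theta):=\inf_{w^a,w^s}\left\{\int^*h^*(w^a)\,d\mu+\int^*\sigma_D(w^s)\,d|\theta^s|\right\},
\]
where the infimum is over all densities of $\theta^a$ and $\theta^s$, and $\int^*$ is the upper integral. By \eqref{eq:compare}, $J_{h^*}\le\tilde J_{h^*}$.

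Let $\nu$ be a Radon measure, let $\theta\in M$ satisfy $|\theta|\le c\nu$ for a constant $c$, and let $w$ be a density of $\theta$. The function
\[
p_t(v):=\inf_{O\in\cH_t}\esssup_{s\in O}\,\langle v,w_s\rangle
\]
depends only on $\theta$ and $\nu$. Call a compact set $K$ {\em self-supporting} if $K=\supp(\nu|_K)$. If $\langle v,w\rangle$ is continuous on such a set, then
\begin{equation}\label{eq:loc}
\langle v,w_t\rangle\le p_t(v)
\end{equation}
for all $t\in K$. The members of a $\nu$-partition can always be shrunk to self-supporting ones, so \eqref{eq:loc} holds outside a null set that depends on $v$.

\begin{definition}
The density $w$ is {\em localized} if \eqref{eq:loc} holds for all $v\in E$ outside a single $\nu$-null set. The pair $(T,E)$ {\em has localized densities} if every $\theta$ and $\nu$ as above admit one.
\end{definition}

\begin{theorem}\label{thm:pointwise}
\leavevmode
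\begin{enumerate}
\item If $(T,E)$ has localized densities, then every $\theta\in M$ has densities with $h^*(w^a)=h^*[w^a]$ $\mu$-a.e.\ and $\sigma_D(w^s)=\delta_D^*[w^s]$ $|\theta^s|$-a.e. In particular, $J_{h^*}=\tilde J_{h^*}$. If, in addition, $J_{h^*}$ is proper and {\rm(L)} and {\rm(G)} hold, then $\theta$ is a subgradient of $F$ at $y\in\dom F$ if and only if there are densities with
\begin{align*}
w^a&\in\partial h(y)\quad\mu\text{-a.e.},\\
w^s&\in\partial\delta_D(y)\quad|\theta^s|\text{-a.e.}
\end{align*}
\item If $(T,E)$ does not have localized densities, there are a Radon measure $\mu$, a measure $\theta\in M$ and a convex Lusin integrand $h$ satisfying {\rm(L)} and {\rm(G)}, with the functions $h_t$ sublinear and uniformly Lipschitz, such that $F^*(\theta)=0$ and $\tilde J_{h^*}(\theta)=+\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove 1, let $k$ be a convex Lusin integrand, let $\theta\ll\nu$ have a density $w$, and let $g:=k^*[w]$. By Michael's theorem, $g>-\infty$ $\nu$-a.e. Choose a $\nu$-partition such that, on each member $K$, the mapping $\epi k$ is isc, $g$ is continuous with values in $(-\infty,\infty]$, and $d|\theta|/d\nu$ is bounded by a constant $c_K$. On each $K$, let $w'$ be a localized density of $\theta|_K$ with respect to $\nu|_K$, and put $w'=0$ on the remaining null set. Then $w'$ is a density of $\theta$.

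Let $t\in K$ lie outside the exceptional set of the localized density, and let $v\in\dom k_t$. By Michael's theorem, there is a test pair $(u,a)$ on $K$ with $(u_t,a_t)=(v,k_t(v))$. For $\nu$-almost every $s\in K$,
\[
\langle v,w_s\rangle\le g_s+a_s+c_K\|v-u_s\| .
\]
The right side is continuous in $s$, so \eqref{eq:loc} for $\nu|_K$ yields $\langle v,w'_t\rangle\le g_t+k_t(v)$. Since $v$ was arbitrary, $k_t^*(w'_t)\le g_t$. With \eqref{eq:compare}, we get $k^*(w')=g$ $\nu$-a.e. The first assertion follows by applying this to $(h,\theta^a,\mu)$ and to $(\delta_D,\theta^s,|\theta^s|)$.

If $\theta$ is a subgradient at $y$, then $F(y)+J_{h^*}(\theta)=\langle y,\theta\rangle$ by Theorem~\ref{thm:main}. For the densities just constructed, the inequalities $h(y)+h^*(w^a)\ge\langle y,w^a\rangle$ and $\sigma_D(w^s)\ge\langle y,w^s\rangle$ must then be equalities a.e., which gives the two inclusions. The converse follows by integrating the pointwise subgradient inequalities.

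To prove 2, let $\theta$ with $|\theta|\le c\nu$ have no localized density, and put $\mu:=\nu$. For $t\in\supp\nu$, the function $p_t$ is sublinear and $|p_t|\le c\|\cdot\|$. For each $v$, $t\mapsto p_t(v)$ is upper semicontinuous, so $\epi p$ is isc on $\supp\nu$. Setting $h_t:=p_t$ on $\supp\nu$ and $h_t:=0$ elsewhere, we obtain a convex Lusin integrand with $D\equiv E$ that satisfies (L) and (G). Since \eqref{eq:loc} holds a.e.\ for each fixed $v$, approximation by simple functions gives $\langle y,w\rangle\le h(y)$ a.e.\ for each $y\in C$. Thus $F^*(\theta)=0$. On the other hand, for $t\in\supp\nu$ and any density $w'$, the value $h_t^*(w'_t)$ is finite only if $\langle\cdot,w'_t\rangle\le p_t$. As no density is localized, $\tilde J_{h^*}(\theta)=+\infty$.
\end{proof}

We recall some facts on liftings from \cite{it69} and \cite[\S341, \S453]{fre}. Let $\nu$ be a nonzero complete Radon measure. A {\em lower density} is a map $\rho$ on the $\nu$-measurable sets that preserves $\emptyset$, $T$ and finite intersections, changes each set only by a null set, and takes the same value on sets that differ by a null set. It is a {\em lifting} if it also preserves finite unions. Liftings exist, and for every lower density $\rho_0$ there is a lifting $\rho$ with $\rho_0(B)\subseteq\rho(B)$ for all $B$. A lifting induces a positive linear map, again denoted by $\rho$, that picks a bounded representative from each element of $L^\infty(\nu)$ and satisfies $\rho(1_B)=1_{\rho(B)}$. The lifting is {\em almost strong} if there is a null set $N$ such that $O\setminus N\subseteq\rho(O)$ for every open $O$. We say that $T$ {\em has almost strong liftings} if every nonzero Radon measure on $T$ has one.

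Liftings were used in the theory of convex integral functionals by Levin \cite{lev75}. The equivalence in the next theorem is in the spirit of the link between strong liftings and disintegrations found by A.~and C.~Ionescu Tulcea \cite{it69}.

\begin{theorem}\label{thm:loc}
The pair $(T,E)$ has localized densities under any of the following conditions:
\begin{enumerate}
\item $E$ is separable,
\item $E^*$ has the Radon--Nikodym property,
\item $T$ has almost strong liftings.
\end{enumerate}
Condition 3 holds if the compact subsets of $T$ are metrizable. It is also necessary for $(T,E)$ to have localized densities for every $E$.
\end{theorem}

\begin{proof}
Let $|\theta|\le c\nu$ with $\nu\neq0$, and let $f_v\in L^\infty(\nu)$ be the density of $\langle v,\theta(\cdot)\rangle$. For any lifting $\rho$, the formula
\begin{equation}\label{eq:lifted}
\langle v,w_t\rangle:=\rho(f_v)(t)
\end{equation}
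defines a density with $\|w\|\le c$. Under 1, Lusin's theorem applied to $\langle v,w\rangle$ for a countable dense set of vectors $v$ shows that $w$ is weak$^*$ continuous on the members of a $\nu$-partition. Under 2, the Bochner density of $\theta$ has the same property. Taking the members to be self-supporting, we see in both cases that the density is localized.

Under 3, use an almost strong lifting with null set $N$ in \eqref{eq:lifted}. Let $t\notin N$, $O\in\cH_t$ and $f_v\le\beta$ a.e.\ on $O$, where $\beta\in\reals$. Then $f_v\le\beta+(c\|v\|+|\beta|)1_{T\setminus O}$ a.e., and $t\in\rho(O)$ gives $\langle v,w_t\rangle\le\beta$. Thus $w$ is localized.

If compact sets are metrizable, take a $\nu$-partition, a countable base for each of its members, and any lifting $\rho$. Let $N$ consist of the points not covered by the partition and of the sets $B\setminus\rho(B)$, where $B$ runs through the bases. Then $N$ is null. If $O$ is open and $t\in O\setminus N$, there is a basic set $B$ with $t\in B\subseteq O$, so $t\in\rho(B)\subseteq\rho(O)$.

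For the necessity, let $\nu\ne0$ be a Radon measure and $E:=L^\infty(\nu)$. The formula $\langle f,\theta(B)\rangle:=\int_Bf\,d\nu$ defines $\theta\in M$ with $|\theta|=\nu$. Let $w$ be a localized density with exceptional set $N$. We have $\langle f,w\rangle=f$ a.e.\ for each $f\in E$. For $t\notin N$, apply \eqref{eq:loc} to nonpositive functions, to $\pm1$ and to $-1_O$. This shows that $w_t$ is a positive functional with $\langle1_O,w_t\rangle=1$ for every $O\in\cH_t$. For $t\in N$, redefine $w_t$ as $\theta(T)/\nu(T)$. Then
\[
\rho_0(B):=\{t\in T\mid\langle1_B,w_t\rangle=1\}
\]
is a lower density, and $O\setminus N\subseteq\rho_0(O)$ for every open $O$. Any lifting that contains $\rho_0$ is almost strong.
\end{proof}

Thus Theorem~\ref{thm:main} holds with $\tilde J_{h^*}$ in place of $J_{h^*}$ on every metric space and for every Banach space. The last theorem identifies all the spaces $T$ on which the pointwise formula is valid for every $E$. In particular, paracompactness cannot be dropped.

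\begin{theorem}\label{thm:sharp}
For a nonempty Hausdorff space $T$, the following are equivalent:
\begin{enumerate}
\item[(a)] $F^*=\tilde J_{h^*}$ for every Banach space $E$, every Radon measure $\mu$ and every convex Lusin integrand $h$ satisfying {\rm(L)} and {\rm(G)},
\item[(b)] $T$ is paracompact and has almost strong liftings.
\end{enumerate}
\end{theorem}

\begin{proof}
For paracompact $T$, the equivalence follows from Theorems~\ref{thm:main}, \ref{thm:pointwise} and~\ref{thm:loc}. To see that (a) implies paracompactness, we use Michael's construction \cite{mic56}. Given an open cover $\mathcal U$ of $T$, let $E:=\ell^1(\mathcal U)$ and
\[
S_t:=\Big\{v\in E\ \Big|\ v\ge0,\ \sum_Uv(U)=1,\ v(U)=0\text{ whenever }t\notin U\Big\}.
\]
The finitely supported elements of $S_t$ are dense in $S_t$, and each of them belongs to $S_s$ for $s$ near $t$. Hence $S$ is isc, and $h:=\delta_S$ is a convex Lusin integrand satisfying (L) and (G). With $\mu$ a point mass, (a) gives $F^*(0)=\tilde J_{h^*}(0)=0$, so there is $y\in C(S)$. The open sets
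\[
V_U:=\{s\in T\mid y_s(U)>\tfrac12\|y_s\|_\infty\}\subseteq U
\]
cover $T$. If $\|y_s-y_t\|<\frac18\|y_t\|_\infty$ and $s\in V_U$, then $y_t(U)>\frac14\|y_t\|_\infty$, which for fixed $t$ holds for only finitely many $U$. So $(V_U)$ is a locally finite open refinement of $\mathcal U$.
\end{proof}

\begin{example}
Losert \cite{los79} constructed a compact Hausdorff space with a strictly positive Radon measure $\mu$ that has no strong lifting, that is, no lifting with $O\subseteq\rho(O)$ for all open $O$. Such a measure has no almost strong lifting either; see \cite[\S453]{fre}. On this space, the proofs of Theorems~\ref{thm:pointwise} and~\ref{thm:loc} give an integrand on $E=L^\infty(\mu)$ that is sublinear and $1$-Lipschitz in $v$ and upper semicontinuous in $t$, together with a measure $\theta\ll\mu$, such that $I_h^*(\theta)=0$ while $\int^*h^*(w)\,d\mu=+\infty$ for every density $w$ of $\theta$. The pointwise formula \eqref{eq:classical} is therefore false in the generality of Theorem~\ref{thm:main}, whichever densities are chosen.
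\end{example}

\end{document}
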